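\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Foldings of Plane Graphs with Arbitrary\\ Prescribed Angles and Edge Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a length for every edge of a plane graph and an angle in $[0,2\pi]$ for every corner, can the graph be realized so that its edges may touch and overlap but never cross? Abel, Demaine, Demaine, Eppstein, Lubiw, and Uehara showed that when all angles are multiples of $\pi$, so that the graph folds onto a line, its faces can be folded independently of each other. We prove this for all angles, on the sphere as well as in the plane, and for polyhedral complexes of codimension one in every dimension. We use it to test foldability with arbitrary angles in $O(n\log n)$ time, and foldability onto a great circle in linear time. We also count the folded states, for arbitrary angles, in $\tilde O(n^{\omega+1})$ time, where $\omega$ is an exponent for matrix multiplication. The previous bound was $\tilde O(n^4)$, for foldings onto a line only.
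\end{abstract}

\section{Introduction}

Near one of its vertices, a complex of polygons hinged along their edges is described by its link, the graph in which it meets a small sphere. The angles of the polygons become the edge lengths of the link, and the dihedral angles become its corner angles. These measurements determine where every edge goes. They do not determine how coincident edges are stacked, or whether any stacking avoids crossings.

Abel et al.~\cite{ADDELU} solved this problem for plane graphs folded onto a line. Such graphs model complexes that are folded completely flat and extend for less than a full turn around the vertex. Their main theorem says that, if the angles at each vertex sum to $2\pi$, then any flat foldings of the separate faces fit together into a flat folding of the graph. It leaves out flat states that wrap around the vertex, states in which some hinges are only partly folded, and complexes with several vertices. In this paper we remove all three restrictions.

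\subsection{New Results}

We show that the foldings of a connected plane graph with arbitrary angles, in the plane or on the sphere, correspond one-for-one to independent choices of a pattern of contacts in each face (Theorem~\ref{thm:local}). The proof glues the faces together and uses an Euler characteristic computation to show that the layers cannot close up into cycles. It applies equally to complexes in any dimension, with folded states described by layer orders (Theorem~\ref{thm:higher}). In the plane, the characterization could also be deduced from~\cite{ADDELU} by the projection that we use in Section~\ref{sec:count}.

Table~\ref{tbl} lists the resulting algorithms. The test of Theorem~\ref{thm:test} removes crimps whose three layers may bend. We justify these removals by applying the characterization to an auxiliary graph, and we show that once no crimp remains, a cycle has essentially only one valid mountain--valley assignment. The counting algorithm of Theorem~\ref{thm:count} is faster than that of~\cite{ADDELU} even for foldings onto a line.

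Throughout, $\omega$ is any constant larger than the exponent of matrix multiplication in characteristic zero, and $\tilde O$ hides logarithmic factors. One may take $\omega=2.372$~\cite{ADVXXZ}, or any $\omega>9/4$ by a recent preprint~\cite{OpenAI}.

\begin{table}[ht]
\centering
\begin{tabular}{l|cc}
& Testing & Counting\\ \hline
Flat, onto a line & $O(n)$ \cite{ADDELU} & $\tilde O(n^4)$ \cite{ADDELU}, $\tilde O(n^{\omega+1})$ (new)\\
Flat, onto a great circle & $O(n)$ (new) & $\tilde O(n^{\omega+1})$ (new)\\
Any angles, plane or sphere & $O(n\log n)$ (new) & $\tilde O(n^{\omega+1})$ (new)
\end{tabular}
\caption{Folding a plane graph with $n$ edges and prescribed lengths and angles.}
\label{tbl}
\end{table}

We do not obtain linear time for arbitrary angles, and we do not determine the best exponent for counting. We do show that clique detection reduces to finding the parity of the number of flat foldings of a single cycle (Theorem~\ref{thm:clique}).

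\subsection{Related Work}

\noindent{\bf Flat Folding.}
Cycles are folded onto a line by repeated crimping~\cite{BH,Arkin,DO}. When the angles of a plane graph are not prescribed, folding it onto a line is NP-complete~\cite{Equi}, but Chung et al.~\cite{CDHL} give an $O(n\log^3n)$ algorithm if the angles equal to $\pi$ are known. Flat foldability with many vertices is NP-hard~\cite{BH}, so our theorem in higher dimensions comes without an efficient test.

\medskip\noindent{\bf Weak Embeddings.}
A drawing is a \emph{weak embedding} if arbitrarily small perturbations turn it into an embedding. For straight-line drawings in which edges may pass through vertices, Fulek~\cite{Fulek} tests this in $O(n^4)$ time for a fixed embedding, and Akitaya, Fulek, and T\'oth~\cite{AFT} give an $O(n^2\log n)$ algorithm for general graphs. For a single cycle, Akitaya, Aloupis, Erickson, and T\'oth~\cite{AAET} achieve $O(n\log n)$, and we use their algorithm as a subroutine. In these problems, a vertex whose edges all overlap is free to choose which of its corners has angle $2\pi$; in ours the choice is prescribed. When there is no such vertex, our problem is the fixed-embedding problem, and Theorem~\ref{thm:test} solves it in $O(n\log n)$ time for connected graphs. Section~\ref{sec:crimps} uses the derivative of a walk, due to Minc~\cite{Minc} and developed in~\cite{Sko,CDPP}.

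\medskip\noindent{\bf Strings and Parsing.}
Our crimps are signed, metric versions of the Z-shapes $xx^Rx$ that arise in inferring a path from a walk~\cite{AR,NHYS}. The counting recurrence belongs to the same family as those of~\cite{ADDELU} and of Shor and Van Wyk~\cite{SVW} for self-overlapping curves. We arrange it so that Valiant's parsing method~\cite{Valiant} applies. The reduction from cliques follows the plan of Abboud, Backurs, and Vassilevska Williams~\cite{ABV} for context-free grammars.

\section{Definitions}

Let $G$ be a connected plane graph with $n\ge1$ edges, possibly multiple. It is to be realized either in the plane, with one face designated as outer, or on the unit sphere. Each edge has a positive length, at most $2\pi$ in spherical inputs. A \emph{corner} is a pair of edge ends that are consecutive counterclockwise around a vertex, and each corner has an angle $\theta\in[0,2\pi]$. The angles are \emph{consistent} if they sum to $2\pi$ at every vertex, an obviously necessary condition that we assume from now on. Geometric computations take place on a real RAM with square roots, with angles and spherical lengths supplied together with their sines and cosines. Arithmetic on numbers of foldings is charged by the bit.

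\subsection{Foldings}

Up to rigid motion, there is at most one drawing $\varphi$ of $G$ with geodesic edges and the given measurements. It exists exactly when the walk around each face returns to its initial position and direction. This can be checked in linear time, and if it fails then neither that face nor $G$ can be folded. We assume that $\varphi$ exists.

Regard the image of $\varphi$ as a simple graph $H$ whose vertices, called \emph{nodes}, include the images of the vertices of $G$. Subdivide $G$, with angles $\pi$, into \emph{strands} that each map to one edge of $H$. Each strand has two \emph{sides}. We call the faces of $H$ \emph{chambers} and its corners \emph{sectors}. Thicken each node to a disk and each edge of $H$ to a \emph{corridor} with two \emph{walls}.

As in~\cite{CDR,ADDELU}, an \emph{expanded drawing} is an embedding of $G$ in this thickening, with each vertex in the disk of its node and each strand passing once along its corridor. To measure a corner in such a drawing, follow the boundary of the disk counterclockwise from the first strand to the second, and add the angles of the sectors passed. At a vertex of degree one this means a full circuit. A \emph{folding} is the family of linear orders of strands, one for each corridor, given by an expanded drawing with the prescribed embedding and angles. Subdividing $H$ or adding unused corridors does not affect the foldings. In the plane, with angles in $\{0,\pi,2\pi\}$, these are the flat foldings of~\cite{ADDELU}.

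\subsection{Face cycles and patterns}

The \emph{face cycle} of a face $F$ is its boundary walk, with $F$ on the left, regarded as a simple cycle; this is the Euler tour of~\cite{ADDELU}. A corner of $F$ with angle $\theta$ becomes a vertex with angle $\theta$ on the left and $2\pi-\theta$ on the right. A folding of this cycle is drawn as a simple closed curve. In the plane, we require the region to its left to be unbounded exactly when $F$ is outer. The \emph{pattern} of the folding records the chambers in the left region, and the pairs of consecutive strands or walls that have the left region between them.

A folding of $G$ induces a pattern of every face, obtained by pushing its boundary walk slightly into the face.

\section{Local Characterization}

In this section we show that the faces never constrain each other.

\begin{theorem}\label{thm:local}
Let $G$ be a connected plane graph with edge lengths and consistent angles in $[0,2\pi]$, in the plane or on the sphere. Then $G$ has a folding if and only if each of its face cycles does. Moreover, every choice of one pattern for each face is induced by exactly one folding of $G$.
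\end{theorem}

We use only a local property of patterns. Given a face $F$, choose a set of chambers, said to be \emph{covered}. Choose also a perfect matching on the sides of strands that belong to $F$ together with the walls of the covered chambers. Matched items must lie in the same corridor and face opposite ways, where a wall faces into its corridor. At a node, each item is joined to one item by the matching and to one item by a corner or a sector. The items thus form cycles, which we call \emph{rings}. These data are a \emph{filling} of $F$ if every ring satisfies
\begin{equation}\label{eq:ring}
\sum_{\text{corners}}(2\pi-\theta)+\sum_{\text{sectors}}\alpha=2\pi,
\end{equation}
where $\alpha$ is the angle of a sector. In the plane, the unbounded chamber must be covered exactly when $F$ is outer.

Every pattern is a filling. Its rings are the components of the left region within the disks, and a corner of angle $\theta$ cuts off from its component sectors of total angle $2\pi-\theta$.

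\begin{lemma}\label{lem:glue}
Suppose that every face of $G$ is given a filling. Then all chambers are covered the same number of times. If this number is one, and some side is matched with a wall, then $G$ has a folding whose patterns are these fillings.
\end{lemma}

\begin{proof}
In a corridor, call the two transverse directions up and down. Equally many matched items face up and down, and each strand contributes one of each. So the two walls occur equally often, and adjacent chambers are covered equally often. This proves the first claim.

Now suppose that each side and wall has exactly one partner. Passing from a strand or the lower wall to the partner of its upward-facing item defines a successor relation. The strands of a corridor fall into one \emph{chain}, from the lower wall to the upper wall, and possibly some closed \emph{loops}.

Fix a node $p$. Span each ring at $p$ by a polygon with one free arc for each matched pair and each sector, and two arcs for each corner, representing the two half-strands that meet there. Glue the polygons along the half-strands. The result is a compact oriented surface $\Sigma$, in which the vertices over $p$ and their half-strands are embedded with the prescribed cyclic orders. Its boundary consists of a \emph{main circle}, running counterclockwise through all chains and sectors at $p$, and one circle for each loop in an incident corridor.

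A component of $\Sigma$ with $v$ vertices of $G$, $m$ corners, and $f$ rings deformation retracts to the graph whose $m$ edges join vertices to rings. Its Euler characteristic is therefore $v-m+f$. If its sectors have total angle $\alpha$, summing~\eqref{eq:ring} and using consistency gives $2\pi m-2\pi v+\alpha=2\pi f$, that is,
\[
\alpha=2\pi(v-m+f).
\]
The component containing the main circle has $\alpha=2\pi$. It is consequently a disk, and has no other boundary circle.

It follows that the strands at any vertex of $G$ lie either all on chains or all on loops. Some strand lies on a chain and $G$ is connected, so there are no loops. The chains order all strands, and at each node $\Sigma$ is a single disk. Using these disks as the disks of the thickening gives an expanded drawing of $G$ with the prescribed embedding.

It remains to check the angles. The half-strands of a corner of angle $\theta$ cut off the part of $\Sigma$ that contains the corner. Suppose that this part has $f'$ rings, $m'$ corners including the given one, and $v'$ vertices other than its apex. The graph joining vertices to rings is a tree, so $v'+f'=m'$. Summing~\eqref{eq:ring} over the part gives $2\pi m'-2\pi v'-\theta+\alpha'=2\pi f'$. Its sectors thus have total angle $\alpha'=\theta$, as required.
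\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
A folding is determined by its patterns, because they list all pairs of consecutive strands. For existence, choose a pattern for each face. We check the hypotheses of Lemma~\ref{lem:glue}.

In the plane, the unbounded chamber is covered once. On the sphere, the Gauss--Bonnet formula shows that the chambers covered by one face have total area $2\pi-\sum(\pi-\theta)$, the sum being over its corners. Over all faces these areas add up to $2\pi(|V|-|E|+|F|)=4\pi$. In both cases every chamber is covered once.

Consider a face that covers a chamber, and suppose that none of its sides is matched with a wall. In a corridor bordering a covered chamber the two walls must then be consecutive. So this corridor contains no strand of the face cycle, and the chamber beyond it is covered too. Continuing in this way shows that the face cycle has no strands, a contradiction.
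\end{proof}

\subsection{Higher dimensions}

Let $K$ be a finite pure $(d-1)$-dimensional simplicial complex, $d\ge2$, in which any two facets are joined by a sequence of facets that consecutively share ridges. Map $K$ simplicially into a triangulation of $\mathbb R^d$, injectively on each simplex. At every ridge prescribe a cyclic order of facets, and dihedral angles in $[0,2\pi]$ that sum to $2\pi$ and agree with the map modulo $2\pi$.

Facets now play the role of strands and ridges the role of vertices. Corridors and nodes are the simplices of dimensions $d-1$ and $d-2$ in the image, and chambers are the components of its complement. A \emph{cell} is a maximal set of sides of facets connected through corners. Its \emph{boundary} has one facet for each of these sides and one ridge for each corner. One cell is designated as outer.

A \emph{folding} orders the facets in each corridor so that the cross-section perpendicular to each node can be drawn in a disk, without crossings and with the prescribed cyclic orders and angles. The sides exposed to the unbounded chamber must belong to the outer cell. This is the usual description of folded states by layer orders with noncrossing conditions along creases.

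In a folding of a cell boundary, each ridge lies in two facets, so the image is a cycle modulo~$2$. The chambers and the spaces between layers can therefore be two-colored so that the color changes across each facet. The cross-sections show that the side facing the cell has the same color at adjacent facets, and hence at all facets. This color replaces the left region in the definition of a pattern, including the condition on the unbounded chamber.

\begin{theorem}\label{thm:higher}
The foldings of $K$ correspond one-for-one to the choices of a pattern for each cell. In particular, $K$ is foldable if and only if every cell boundary is.
\end{theorem}

\begin{proof}
Given a folding of $K$, push each side slightly off its facet to fold the cell boundaries. Fix one cell. As $K$ is connected through ridges and does not cross the pushed-off boundary, all its facets lie in the color opposite to that of the cell. So a space or chamber next to a side has the color of the cell exactly when the side belongs to the cell. We obtain patterns that together list all consecutive pairs, and these determine the folding.

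Conversely, patterns satisfy~\eqref{eq:ring} in each cross-section and cover the unbounded chamber once. The proof of Lemma~\ref{lem:glue} and the last paragraph of the proof of Theorem~\ref{thm:local} use only these cross-sections, the connectivity of facets through ridges, and the connectivity of chambers through corridors. They apply without change.
\end{proof}

\section{Crimps in Bent Cycles}\label{sec:crimps}

We return to two dimensions and consider one cycle $P$ of length $\ell$, parameterized periodically by arc length. Let $\tau(s)=\pi-\theta$ at a vertex with left angle $\theta$, and $\tau(s)=0$ elsewhere. In the plane a foldable cycle has total turning $\pm2\pi$, and the sign determines which side is outer. We may therefore ignore the outer face in this section.

A \emph{spur} is a vertex with $\tau=\pm\pi$. Its \emph{sign} says whether it is a valley or a mountain, and is determined in a folding by the order of its two strands. A spur $c$ \emph{reaches} a point $s$ if $\tau(c+y)=-\tau(c-y)$ whenever $0<y<|s-c|$. A \emph{crimp} is a pair of spurs $c<c'$ of opposite signs that reach each other, with $d=c'-c<\ell/2$. Thus between $c-d$ and $c'+d$ the cycle reads $w\bar ww$, where $w$ is any path and $\bar w$ is its reversal. To \emph{remove} the crimp, delete $(c-d,c']$ or, with the same result, $[c,c'+d)$. This preserves the total turning.

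\begin{lemma}\label{lem:crimp}
If $P'$ is obtained from $P$ by removing a crimp, then $P$ is foldable if and only if $P'$ is.
\end{lemma}

\begin{proof}
By mirror symmetry, assume that the left angle is $2\pi$ at $c$ and $0$ at $c'$. The cycle $P'$ traces $w$ from a point $a$ to a point $b$, possibly going around more than once. Form a graph $G$ by attaching two dangling paths to $P'$. On the left attach a copy of $w$ at $a$, at angle zero to the outgoing edge. On the right attach a copy of $\bar w$ at $b$, at angle zero to the incoming edge.

The two face cycles of $G$ are $P$ and its reversal. By Theorem~\ref{thm:local}, $G$ is foldable if and only if $P$ is. A folding of $G$ restricts to one of $P'$. Conversely, in an expanded drawing of $P'$ the two paths can be drawn in thin collars on its two sides, spiraling away from $P'$ if they are longer than it.
\end{proof}

Call a cycle \emph{doubled} if it has the form $w\bar w$. Changing the signs of the spurs at both ends of $w$ gives the same cycle traversed backward, so it preserves foldability.

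\begin{lemma}\label{lem:unique}
Let $P$ be a foldable cycle.
\begin{enumerate}
\item Suppose that $P$ has no crimp, and that $Q$ is a foldable cycle differing from $P$ only in the signs of spurs. Then either $Q=P$, or $P$ is doubled and $Q$ differs from it exactly at the two ends.
\item Suppose that all angles of $P$ are multiples of $\pi$ and that no two consecutive spurs form a crimp. Then $P$ has no spurs or is a doubled geodesic arc.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a simple closed curve in any system of disks and corridors. It follows a closed walk $W$, whose \emph{steps} are traversals of corridors. Two consecutive steps in the same corridor form a \emph{U-turn}, with a sign given by their order.

\emph{Spirals.} We claim that if $W$ has more than two steps and two consecutive U-turns, then it has two consecutive U-turns of opposite signs. Suppose not. Whenever $a,b,c$ are consecutive steps in one corridor, $a$ and $c$ then lie on the same side of $b$. Allowing either direction of traversal, choose such a triple with $c$ between $a$ and $b$ and with as few strands as possible between $a$ and $b$. The U-turn $ab$ encloses the far end of $c$. So the next step $c^+$ lies in the same corridor, between $a$ and $b$. It is on the same side of $c$ as $b$ is, and hence between $b$ and $c$. The triple $b,c,c^+$ contradicts our choice.

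\emph{Derivatives.} Suppose that $W$ has a U-turn but no two consecutive ones. A U-turn arc in a disk encloses only other U-turn arcs, so we can push all these arcs into their corridors. The remaining arcs that join a given pair of corridors are parallel, and we enclose them in a strip. Regard the old corridors as disks and the strips as corridors. The same curve now follows a shorter walk $W'$, again in a simple graph. The order of the strips at an end of a corridor is dictated by the cyclic order of their destinations. So the new system and $W'$ depend only on $W$, and not on the curve.

A U-turn of $W$ is entered and left either through the same strip or through different strips. In the first case it becomes a U-turn of $W'$ with the same sign, and all U-turns of $W'$ arise in this way. In the second case its sign is forced by the order of the two strips.

\emph{Intervals.} Start with the walk of $P$ in $H$, and take derivatives for as long as possible. We give each step $i$ an interval $I_i$ of $P$, with strictly increasing starting points. The \emph{shape} of an interval consists of its length and the values of $\tau$ in its interior. We maintain the following properties, each compatible with reversal.
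\begin{itemize}
\item The shape of $I_i$ depends only on the directed corridor of step $i$.
\item If steps $i,i+1$ form a U-turn, then $I_i$ ends and $I_{i+1}$ begins at the corresponding spur.
\item Otherwise the interval $J_i$ from the start of $I_i$ to the end of $I_{i+1}$ contains both, and its shape depends only on the two directed corridors.
\end{itemize}
Initially the intervals are the strands. The steps of $W'$ receive the intervals $J_i$, which gives the first property. Two consecutive ones either are $J_i,J_{i+1}$, overlapping in $I_{i+1}$, or are $J_i,J_{i+2}$, meeting at a spur. In the first case their shapes determine the shape of their union. In the second, either the spur remains a U-turn, or its sign is forced and the shape of the union is again determined.

Suppose that the final walk has more than two steps and has a U-turn. Then it has consecutive U-turns, and by the claim it has two of opposite signs. The three intervals involved read $w\bar ww$, and the first two have total length less than $\ell$. This is a crimp. So under the hypothesis of part~1, the final walk either has no U-turns or has just two steps.

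The curve of $Q$ passes through the same sequence of walks, so $P$ and $Q$ agree at every spur whose sign was forced. If two steps remain, then $P$ is doubled, and the two remaining spurs have equal signs in either folding. This proves part~1.

In part~2, every graph in the sequence is a path or a cycle, and each end of a corridor meets at most one strip. Every spur therefore remains a U-turn, and the crimp found above would consist of consecutive spurs. So either $P$ has no spurs, or it is doubled and has only two.
\end{proof}

\section{Algorithm to Test Foldability}

We first show how to remove all crimps quickly. Vertices with $\tau=0$ are suppressed. In an open path, we say that $c$ reaches $s$ only if the mirror point $2c-s$ also lies on the path.

\begin{lemma}\label{lem:remove}
Given a cycle with $n$ edges and nonzero total turning, we can remove crimps until none remains in $O(n\log n)$ time.
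\end{lemma}

\begin{proof}
First consider a path. We append its edges one at a time to a stack that holds a crimp-free path with vertices $s_0<\dots<s_m$. Each spur stores how far it reaches. Each $s_i$ stores the list $L_i$ of earlier spurs that reach it, with pointers to the edges containing its mirror points.

These lists have length $O(\log n)$. Indeed, let $c<c'$ be in $L_i$, and suppose that $s_i-c'\ge c'-c$. Then $c$ and $c'$ reach each other. By symmetry about $c$, so do $c$ and the spur $2c-c'$, whose sign is opposite to that of $c'$. One of these two pairs is a crimp, a contradiction. Hence the mirror image of $(c',s_i)$ about $c'$ lies after $c$, and $(c,s_i)$ contains more than twice as many vertices as $(c',s_i)$.

When an edge is appended, only spurs $c'\in L_m\cup\{s_m\}$ can reach into it. This happens if $c'=s_m$ or if the turn at $2c'-s_m$ is $-\tau(s_m)$. The reach then extends past $s_m$ by the length of the new edge or of the edge preceding $2c'-s_m$, whichever is smaller. In a new crimp $(c,c')$, the spur $c'$ is one of these and $c$ is the start of that preceding edge. So all updates and tests take $O(\log n)$ time.

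If a crimp appears, pop $c$ and all later vertices. Then append a single edge, made of the old edge into $c$ and the part of the new edge beyond $2c'-c$. This recomputes the reach of every spur affected by the popping. Each removal destroys at least two vertices and causes one extra append, so the total time is $O(n\log n)$.

For a cycle, cut it at a point, the \emph{seam}, and process the resulting path. Every remaining crimp has a copy of the seam in $(c-d,c'+d)$. For $j=1,2,\dots$, run the path algorithm on the $2^j$ edges to either side of the seam in the periodic extension, stopping at the first crimp. If none is found with two periods on either side, we are done. Otherwise replace one of the two spurs by its copy nearest to the other, so that $d\le\ell/2$. Equality would make the total turning zero, so we have a crimp of the cycle.

Remove it by deleting whichever of $(c-d,c']$ and $[c,c'+d)$ contains a copy of the seam. What remains is part of the old crimp-free path, so the junction can serve as the new seam. No copy of this crimp was found in round $j-1$. Its removal therefore destroys $\Omega(2^j)$ vertices, which pay for the $O(2^j\log n)$ search.
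\end{proof}

A closed polygon in the plane is \emph{weakly simple} exactly when it has an expanded drawing for some choice of signs at its spurs~\cite[Theorem~B.2]{CEX}. The algorithm of~\cite[Theorems~1 and~2, Section~7]{AAET} decides this for an $n$-gon in $O(n\log n)$ time. If the answer is yes, it finds in the same time the order of the overlapping edges in one such drawing.

\begin{theorem}\label{thm:test}
We can test whether a connected plane graph with prescribed lengths and angles has a folding, in the plane or on the sphere, in $O(n\log n)$ time. If all angles are multiples of $\pi$, the time is $O(n)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:local} it suffices to test the face cycles, whose total size is $2n$.

In the plane, check that the total turning is $2\pi$ for an inner face and $-2\pi$ for the outer face. Remove all crimps, giving a cycle $P$ that is equivalent by Lemma~\ref{lem:crimp}. Reject if $P$ is not weakly simple. Otherwise the edge orders give a foldable choice of signs $Q$. Accept exactly when $Q=P$, or when $P$ is doubled and differs from $Q$ at just its two ends. This comparison takes linear time, and is correct by Lemma~\ref{lem:unique}(1).

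On the sphere, choose a north pole off the drawing. Take a tetrahedron with one vertex at the south pole and with the opposite face a triangle around the north pole, so small that its radial projection misses the drawing. Project the drawing radially onto the other three faces, and then orthogonally onto the equatorial plane. This map is a homeomorphism on a neighborhood of the drawing, and turns each edge into $O(1)$ segments. Orient the plane to match, keep all angles $0$ and $2\pi$, and read the others from the new drawing. The foldings are unchanged, so the planar test applies, with either side allowed to be outer.

If all angles are multiples of $\pi$, remove only crimps of consecutive spurs, without projecting. With a list of candidates this takes constant time per removal. By Lemma~\ref{lem:unique}(2), a foldable result is a great circle traversed once or a doubled arc with equal signs at its ends. Both of these are foldable. In the plane we also check the total turning.
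\end{proof}

\section{Counting Foldings}\label{sec:count}

By Theorem~\ref{thm:test} and the projection in its proof, we may assume that $G$ is foldable and lies in the plane, with the outer face being the one of total turning $-2\pi$. We first describe the foldings by noncrossing matchings, and then count these matchings.

\subsection{Pairings}

Choose coordinates so that distinct vertex positions have distinct abscissae. The vertical lines through them cut the plane into \emph{slabs}. The \emph{shadow} of $G$ is its projection onto the $x$-axis, in which each corner has angle $\pi$ times the number of vertical directions it contains.

Consider a face cycle. Put $t(v)=1,0,-1$ when the shadow angle at $v$ is $0,\pi,2\pi$, and call $v$ a \emph{valley} in the first case and a \emph{mountain} in the last. Give the edges integer \emph{ranks} $r$, even on rightward edges, that increase by $t(v)$ at each vertex. Over one period the rank changes by $2$ for an inner face and by $-2$ for the outer face. The slabs cut the edges into \emph{letters}. The points between consecutive letters are \emph{gaps}; a gap that is not a vertex has $t=0$.

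A \emph{pairing} of an inner face is a noncrossing perfect matching of the letters of one period, such that:
\begin{itemize}
\item[(P1)] paired letters lie in the same slab, and the later one has rank one more than the earlier;
\item[(P2)] in the drawing $\varphi$, the rightward letter of each pair lies on or below the leftward one.
\end{itemize}
This does not depend on where the period begins. A pairing of the outer face is a periodic noncrossing partial matching that satisfies (P1) and (P2). We require that some letters are unmatched, that no pair encloses an unmatched letter, and that the rank changes by $0$ or $-1$ from each unmatched letter to the next.

Each pair joins the two gaps just outside it, and also the two gaps just inside it. The resulting classes of gaps are \emph{regions}, and each lies at a single abscissa. A region is \emph{open} if it runs from one unmatched letter to the next, and \emph{closed} otherwise. Adding the changes of rank along a region shows that
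\begin{equation}\label{eq:region}
\sum_{\text{gaps}}(1+t)=
\begin{cases}
2&\text{for a closed region},\\
1+\delta&\text{for an open region with rank change }\delta.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:pairings}
The foldings of $G$ correspond one-for-one to the choices of a pairing for each face.
\end{lemma}

\begin{proof}
Subdivide $H$ at the slab boundaries. Given a folding of $G$, concatenate the orders of the corridors in each slab from bottom to top, and merge the disks on each vertical line. This gives a folding of the shadow in which consecutive strands satisfy (P2). Conversely, in such a folding of the shadow the order in each slab agrees with the vertical order of the corridors. Restricting it to each corridor and node recovers a folding of $G$. A corner between overlapping strands has the same angle in both, and all other angles are fixed by the geometry.

In a folding of the shadow, the vertical segments between touching letters of a face are disjoint, and avoid the vertical rays from the exposed letters. They therefore form a noncrossing matching, whose regions correspond to the rings. For these rings, \eqref{eq:ring} says that $\sum(1+t)$ is $2$, $1$, or $0$ according as the sectors total $0$, $\pi$, or $2\pi$. Working outward from the innermost pairs gives the conditions on ranks.

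Conversely, by~\eqref{eq:region} a pairing of an inner face is a filling of its shadow. In the outer face, the unmatched letters project to a closed walk with exactly two reversals. Match them with the walls they face, and in any slab that they miss match the two walls with each other. By~\eqref{eq:region} this is a filling that covers the only chamber. Lemma~\ref{lem:glue} now gives a folding of the shadow with the chosen pairings.
\end{proof}

Next we separate vertices with equal abscissae. Widen each slab boundary to a small window, and give the vertices of the face cycle there distinct abscissae in the window. The mountains pointing right come first, and the mountains pointing left come last. This creates new \emph{thin} slabs and letters. The drawing $\varphi$ is not changed. In the perturbed cycle we replace (P2) by:
\begin{itemize}
\item[(P2$'$)] if a vertex $v$ and an interior point of an edge $e$ are gaps of the same region, then $\varphi(v)$ lies on or to the left of the directed line through $\varphi(e)$.
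\end{itemize}

\begin{lemma}
The perturbation does not change the number of pairings.
\end{lemma}

\begin{proof}
First ignore (P2) and (P2$'$). Deleting the thin letters from a new pairing gives an old one. For the outer face this uses the order of the mountains, which prevents the walk of unmatched letters from lying within one window.

To extend an old pairing, we must match thin letters within each old region. By~\eqref{eq:region}, a closed region has either two gaps with $t=0$ or one valley, and its other gaps are mountains. Its thin letters outline a horizontal strip, closed at one end in the valley case, into which the mountains enter as slits from the open ends. By the chosen order, slits from opposite ends do not overlap, and no slit reaches a closed end. Vertical visibility in this picture gives an extension. It is the only one, because in each thin slab the ranks read $\rho,\rho+1,\dots,\rho,\rho+1$ from a suitable starting point around the region.

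An open region gives the same picture with one or both sides of the strip missing. The letters facing a missing side have no partner of the required rank, so they are the unmatched ones. The others are forced as before.

Now assume (P2), and let $v,e$ be as in (P2$'$). They come from one old region, whose vertices all have the same image $p$. If $e$ ends at one of them, its line contains $p$. Otherwise, since the region has at most two gaps that are not vertices, and at most one if it is open, some pair joins the gap on $e$ to a vertex. Condition (P2) for this pair gives (P2$'$).

Conversely, a pair on edges $e,f$ continues through regions without vertices, in both directions, until it meets regions with vertices $u$ and $v$. By (P2$'$), both $\varphi(u)$ and $\varphi(v)$ lie on or above the line of the rightward edge and on or below the line of the other. The two lines are thus correctly ordered at both abscissae, and hence between them.
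\end{proof}

\subsection{Dynamic programming}

There may be quadratically many letters, but we can index the subproblems by vertices and edges alone. List the vertices and edges of two periods in order. Write $x(u)$ for the perturbed abscissa of a vertex $u$, and $u^-,u^+$ for its incoming and outgoing edges.

If the closed range of a later edge $f$ contains $x(u)$, let $[u,f]$ be the stretch of letters from $u$ to the point of $f$ at that abscissa. Its \emph{offset} is $r(f)-r(u^+)$. Define $[e,u]$ symmetrically for an earlier edge $e$, with offset $r(u^-)-r(e)$. A stretch is \emph{usable} if it is shorter than a period, its offset is $0$, $1$, or $2$, and $\varphi(u)$ lies on or to the left of the line of the edge.

For a usable stretch, let $A(u,f)$ or $A(e,u)$ count its noncrossing perfect matchings that satisfy (P1) and (P2$'$), where the gaps enclosed by no pair form one region. In all other cases put $A=0$. Since $u$ is the only vertex at its abscissa, the offset equals the number of outermost pairs. So the only nonzero values of offset zero are $A(u,u^+)=A(u^-,u)=1$.

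For vertices $u<v$ and $a,b\in\{0,1,2\}$, define
\begin{equation}\label{eq:D}
D_{ab}(u,v)=\sum_e A(u,e)\,A(e,v),
\end{equation}
summing over edges $e$ between $u$ and $v$ for which the two offsets are $a$ and $b$. All these edges have rank $r(u^+)+a$, and so have the same direction. If it is not the direction from $x(u)$ to $x(v)$, put $D_{ab}(u,v)=0$ instead.

\begin{lemma}\label{lem:dp}
The pairings of a face cycle with $n$ edges can be counted modulo $q$ in time $\tilde O(n^\omega\log q)$. Their number is $2^{O(n)}$.
\end{lemma}

\begin{proof}
For usable stretches of offset $j\in\{1,2\}$ we claim that
\begin{equation}\label{eq:A}
A(u,f)=\sum_{u<v<f}\sum_b D_{j-1,b}(u,v)\,A(v,f),\qquad
A(e,u)=\sum_{e<v<u}\sum_a A(e,v)\,D_{a,j-1}(v,u).
\end{equation}
The last letter of $[u,f]$ is paired with a letter of an edge $e$ of rank $r(f)-1$. Follow the nested pairs on $e$ and $f$ inward to the first region that contains a vertex $v$. This vertex is unique, and $e$ points from $x(u)$ to $x(v)$. The remaining letters form the stretches $[u,e]$, $[e,v]$, and $[v,f]$, each matched within itself. The first has offset $j-1$. The offsets of the other two are nonnegative and sum to $1-t(v)\le2$. With (P2$'$), this makes all three usable. Conversely, any such $e$, $v$, and three matchings assemble into one matching of $[u,f]$. This proves the first equation, and the second is symmetric.

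For an inner face, begin the period at a valley $u$. By~\eqref{eq:region} it is the only gap of its region, so the first and last letters are paired. By the same argument, the number of pairings is $\sum_v A(u^+,v)A(v,f)$, where $f$ is the last edge of the period.

For the outer face, an open region without a vertex is a single gap. The vertices in open regions therefore divide the unmatched letters into runs, each on one edge. A run between vertices $u$ and $v$, together with the two stretches that join it to them, is counted by $D_{ab}(u,v)$. If the next run has first offset $a'$, then the rank changes at $v$ by $\delta=b+t(v)+a'$. For $\delta\in\{0,-1\}$ define the strictly triangular matrix
\[
T_\delta\bigl[(u,a),(v,a')\bigr]=D_{a,\,\delta-t(v)-a'}(u,v),
\]
with value zero when a subscript is out of range. Each period has exactly two changes of $-1$. Exactly one of them leads from a leftward run to a rightward run, and it occurs at a mountain $v$ with $a'=0$. So the number of pairings is
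\[
\sum_v\bigl((I-T_0)^{-1}T_{-1}\bigr)^2\bigl[(v,0),(v',0)\bigr],
\]
where $v$ ranges over the mountains of one period with $v^+$ rightward, and $v'$ is the next copy of $v$. Once $D$ is known, this takes $O(\log n)$ matrix products.

It remains to evaluate~\eqref{eq:D} and~\eqref{eq:A}. Split $A$ by offset. We then have a constant number of strictly triangular arrays of order $O(n)$. Each entry at position $(i,k)$ is a known affine function of the sums $\sum_{i<h<k}X(i,h)Y(h,k)$, for arrays $X,Y$ in this collection. Valiant's method~\cite{Valiant} evaluates such a system as follows.

Recursively solve the first half $I$ and the second half $J$ of the indices. To complete a block $I\times J$, given the entries within $I$ and within $J$ and the partial sums over indices between them, halve both intervals. Complete the four subblocks in order of distance from the diagonal, updating their partial sums with $O(1)$ matrix products. For blocks of size $s$ the time satisfies $T(s)=4T(s/2)+\tilde O(s^\omega\log q)$. As $\omega>2$, the stated bound follows.

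Finally, all coefficients in the recurrences are $0$ or $1$. An entry at $(i,k)$ is therefore at most the number of binary trees with $k-i$ leaves and labels from a fixed set, which is $2^{O(k-i)}$. The two final formulas then give $2^{O(n)}$.
\end{proof}

\begin{theorem}\label{thm:count}
The foldings of a connected plane graph with prescribed lengths and angles, in the plane or on the sphere, can be counted modulo $q$ in time $\tilde O(n^\omega\log q)$, and exactly in time $\tilde O(n^{\omega+1})$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:dp} to each face and multiply the results, using Lemma~\ref{lem:pairings}. The product is $2^{O(n)}$, so a modulus of $O(n)$ bits gives the exact count.
\end{proof}

\subsection{A reduction from cliques}

The last result indicates why counting is slower than testing. It already applies to a single vertex of ordinary paper, because the cycle can be scaled to have length $2\pi$.

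\begin{theorem}\label{thm:clique}
Fix $k$. From a $3k$-partite graph with $N$ vertices and $Z$ cliques of size $3k$, one can construct in time $O(N^{k+1})$ a cycle with angles $0$ and $2\pi$ whose number of foldings is congruent to $1+Z$ modulo $2$.
\end{theorem}

\begin{proof}
Let $\mathcal A,\mathcal B,\mathcal C$ be the sets of $k$-cliques in the first, middle, and last $k$ parts; we may assume that they are nonempty. Two such cliques are \emph{compatible} if their union is a clique. Form a cycle of edges of equal length, the \emph{skeleton}, by listing a block for each member of $\mathcal A$, then of $\mathcal B$, then of $\mathcal C$. A block of $\mathcal A$ or $\mathcal B$ has edges $e_1,e_2,e_3,e_4$ of ranks $0,-1,0,1$. A block of $\mathcal C$ has edges $e_3,e_4$ of ranks $0,1$. The cycle closes with a valley. Call the following pairs \emph{allowed}:
\begin{enumerate}
\item $e_1e_4$, $e_2e_3$, and $e_3e_4$ within a block;
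\item for compatible blocks, $e_2$ of $\mathcal A$ with $e_1$ of $\mathcal B$, $e_2$ of $\mathcal B$ with $e_3$ of $\mathcal C$, and $e_1$ of $\mathcal A$ with $e_4$ of $\mathcal C$;
\item $e_1e_2$ in the first block and, for each block but the last, its $e_4$ with the first edge of the next block, and its $e_3$ with $e_2$ of the next block if that edge exists.
\end{enumerate}
The outer face has the same ranks in reverse order, up to a constant. So by (P1) it can use allowed pairs only of the third kind, and the inner face only of the first two kinds. Exactly two edges are unmatched in an outer pairing, and the third kind forms one such pairing. Thus there is a unique allowed outer pairing.

In an allowed inner pairing, each block is either matched within itself or sends two edges to other blocks. The three groups have equally many blocks of the latter sort. There cannot be two in $\mathcal A$, because the pair from $e_2$ of the first would cross the pair from $e_1$ of the second. So there are either none, or three that are pairwise compatible. The skeleton therefore has $1+Z$ foldings that use only allowed pairs.

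Cover the forbidden pairs of oppositely directed edges by $h=O(N)$ complete bipartite graphs of such pairs. To do so, treat separately each pair of edge types, where a type is a group and a position in a block. For the three pairs of types in item~2, use one graph for each vertex $y$, joining cliques that contain $y$ to cliques that contain a non-neighbor of $y$. For the other types, an edge has at most three allowed partners. Every other edge is distinguished from all three by three bits of its index, so $O(\log^3N)$ graphs suffice. Let $S_e\subseteq\{1,\dots,h\}$ index the graphs containing $e$. Oppositely directed edges $e,f$ are allowed exactly when $S_e\cap S_f=\emptyset$.

Let the skeleton span $2h+1$ unit slabs. For each $i\in S_e$, pleat $e$ so that it crosses slab $2i$ three times, with ranks $r(e),r(e)-1,r(e)$. In a folding of the pleated cycle, the skeleton edges are disjoint arcs across a strip. They thus have the same order in all odd slabs, and this order is a folding of the skeleton.

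To extend a folding of the skeleton, we match the letters of each touching pair independently in each even slab. Up to a constant, their ranks are $0$ or $0,-1,0$, followed by $1$ or $1,0,1$. There are two matchings if both edges are pleated, and one otherwise. A pleat on an exposed side has one extension. By Lemma~\ref{lem:pairings}, each folding of the skeleton has $\prod 2^{|S_e\cap S_f|}$ extensions, the product being over its touching pairs. This number is odd exactly when all the pairs are allowed.
\end{proof}

If $Z>0$, deleting each vertex with probability $1/2$ leaves an odd number of cliques with probability at least $2^{-3k}$, because the parity is a nonzero multilinear polynomial of degree $3k$ over $\mathbb F_2$. An $O(n^c)$ algorithm for the parity of the number of foldings would therefore detect $3k$-cliques in randomized time $O(N^{c(k+1)})$. For comparison, the classical bound is $O(N^{\omega k})$~\cite{NP}. The hypothesis that this classical bound is optimal has recently been reported false~\cite[Section~1.3]{Refute}, so we claim only the reduction and not a matching lower bound.

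\end{document}
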